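\documentclass[a4paper,reqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\R{\mathbb{R}}
\def\ind{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Lamperti representation of multi-self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chaumont and Lamine showed that a Lamperti time change puts $\R^d$-valued multi-self-similar Markov
processes in bijection with Markov additive processes on $\{-1,1\}^d\times\R^d$. We give a short proof
which does not use the theory of additive functionals. Time changes act on paths as a commutative group,
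and the time change of weight $\prod_i|x_i|^{\beta_i}$ adds $\beta$ to the index of self-similarity.
Markov additive processes are the case of index $0$, so the two halves of the theorem are one statement.
The Hunt property is proved in full, including at the lifetime, and the index may be any vector of $\R^d$.
\end{abstract}

\noindent {\it Keywords}: Multi-self-similarity, Lamperti representation, Markov additive process, Hunt process.\\

\noindent {\it AMS MSC 2020}: 60G18, 60J25

\section{Introduction}

For $x,\alpha\in\R^d$ and $c\in(0,\infty)^d$, write $c\circ x=(c_1x_1,\dots,c_dx_d)$ and
$c^\alpha=c_1^{\alpha_1}\cdots c_d^{\alpha_d}$. A Markov process $\{X,\p_x\}$ has the multi-scaling
property of index $\alpha$ when the identity in law
\begin{equation}\label{scaling}
\{(X_{c^\alpha t})_{t\ge0},\p_{c\circ x}\}=\{(c\circ X_t)_{t\ge0},\p_x\}
\end{equation}
holds for every such $c$ and every state $x$. On $(0,\infty)^d$, these processes are time changed
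exponentials of L\'evy processes. This is due to Lamperti \cite{la} for $d=1$ and to Jacobsen and Yor
\cite{jy} for general $d$. Chaumont and Lamine \cite[Theorem 2]{cl} allowed the coordinates to change
sign, and proved that the representation persists with a Markov additive process in place of the L\'evy
process.\\

Their argument follows the one given by Alili, Chaumont, Graczyk and \.Zak \cite{acgz} for self-similar
processes, as does the infinite-dimensional version of Siri-J\'egousse and Wences \cite{sw}. In these
three works, the strong Markov property and the regularity of the new process are taken from the general
theory of time changes, namely \cite[Theorem A.2.12]{fot} or \cite[Exercise V.2.11]{bg}. The symmetry of
the new process is then checked by two separate computations, one for each direction.\\

Here we derive both directions from a single statement, Proposition \ref{shift}: the time change of weight
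$\prod_i|x_i|^{\beta_i}$ turns a process of index $\alpha$ into a process of index $\alpha+\beta$. The two
computations are replaced by the one-line identity (\ref{line}) between paths, and no time change theorem
is quoted. Apart from elementary facts on stopping times, the only tool is the convergence of a bounded
martingale. It gives the left limit and the quasi-left continuity at the lifetime, which the theorem of
\cite{cl} asserts and which can fail without scaling, see Remark \ref{example}. Section \ref{general}
contains the definitions and the identities between paths. The representation, Theorem \ref{main}, is
proved in Section \ref{changes}.\\

Several ingredients are borrowed. The passage through a multiplicatively invariant process goes back to
Kiu \cite{ki}, and Liao and Wang \cite{lw} gave a pathwise proof of it, with a converse, for isotropic
processes. The identification of Markov additive processes with index $0$ is explicit in \cite{sw}, and
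Lemma \ref{zero} is its analogue here. Bertoin \cite{be} used time changes to move from one index to
another for fragmentations. Our verification of the strong Markov property is the classical one, which
originates with Volkonskii \cite{vo}, and the martingale argument is a standard way to prove transience.
What we add is the reduction of the whole theorem to the group law of Lemma \ref{paths}, and the use of
scaling to control the process at its lifetime.

\section{Processes and paths}\label{general}

\subsection{The setting.}

Fix $d\ge1$ and $S\subset\{-1,1\}^d$. For $x\in\R^d$, the vectors $\sign(x)$ and $|x|$ are defined
coordinatewise. As in \cite{cl}, the state space is the union of open orthants
\[E=\{x\in(\R\setminus\{0\})^d:\sign(x)\in S\},\]
and $E_0=E\cup\{0\}$ is its one-point compactification. Thus convergence to $0$ means leaving every compact
subset of $E$ for good.

Let $\{X,\p_x\}$, $x\in E_0$, be a process which starts from $x$ under $\p_x$, is adapted to a right
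continuous completed filtration $(\mathcal{F}_t)$, and stays at $0$ from its lifetime
$\zeta=\inf\{t:X_t=0\}$ onwards. We put $X_\infty=0$. It is a Hunt process absorbed at $0$ if the following
conditions hold under each $\p_x$.
\begin{itemize}
\item[$(i)$] $\e_x(F(X_{T+\cdot})\,|\,\mathcal{F}_T)=\e_{X_T}(F(X))$ for all stopping times $T$ and all
bounded measurable functionals $F$ of the path.
\item[$(ii)$] The paths are a.s.~right continuous on $[0,\infty)$, with left limits in $E_0$ on $(0,\infty)$.
\item[$(iii)$] If stopping times $T_n$ increase to $T$, then $X_{T_n}\to X_T$ a.s.~on $\{T<\infty\}$.
\end{itemize}

\begin{definition}
A multi-self-similar Markov process (mssMp) with index $\alpha\in\R^d$ is a Hunt process on $E$, absorbed
at $0$, for which (\ref{scaling}) holds.
\end{definition}

Let $W$ be the set of right continuous paths $w:[0,\infty)\to E_0$ which stay at $0$ from
$\zeta=\inf\{t:w_t=0\}$ onwards, and such that $w([0,t])$ is relatively compact in $E$ for each $t<\zeta$.
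It carries the $\sigma$-field generated by the coordinates, and we put $w_\infty=0$.

Almost every path of a Hunt process lies in $W$. Indeed, let $T_n$ be the exit time from the compact set
$\{x\in E:1/n\le|x_i|\le n\text{ for all }i\}$. Then $X_{T_n}\to0$, so $\lim_nT_n\ge\zeta$ a.s.~by
$(iii)$. We discard the exceptional set, which is null for every $\p_x$.

\subsection{The group of time changes.}

Given a continuous weight $v:E\to(0,\infty)$ and $w\in W$, define the clock
\[I_t=\int_0^{t\wedge\zeta}v(w_s)\,ds,\qquad 0\le t\le\infty.\]
It is finite for $t<\zeta$, so it is an increasing homeomorphism from $[0,\zeta]$ onto $[0,I_\infty]$. Let
$\sigma$ be its inverse, extended by $\sigma_t=\zeta$ for $t>I_\infty$. Then
$\sigma:[0,\infty)\to[0,\infty]$ is continuous, and
\[(L_vw)_t=w_{\sigma_t},\qquad t\ge0,\]
defines a path of $W$ with lifetime $I_\infty$. The map $L_v:W\to W$ is measurable, because
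$(t,w)\mapsto w_t$ is. A constant weight $k$ gives the linear time change $(L_kw)_t=w_{t/k}$, so
(\ref{scaling}) can be written
\begin{equation}\label{scaling2}
\{X,\p_{c\circ x}\}=\{c\circ L_{c^\alpha}X,\p_x\}.
\end{equation}

\begin{lemma}\label{paths}
For all weights $v,v'$ and all $w\in W$, $c\in(0,\infty)^d$ and $t\ge0$,
\begin{itemize}
\item[$(a)$] $L_{v'}L_vw=L_{vv'}w$,
\item[$(b)$] $L_v(c\circ w)=c\circ L_{v(c\,\circ\,\cdot)}w$,
\item[$(c)$] $(L_vw)_{t+\cdot}=L_v(w_{\sigma_t+\cdot})$.
\end{itemize}
\end{lemma}
\begin{proof}
For $t\le\zeta$, the substitution $r=I_s$ gives
$\int_0^{I_t}v'((L_vw)_r)\,dr=\int_0^tv'(w_s)v(w_s)\,ds$. Hence both paths in $(a)$ take the value $w_t$ at
this time if $t<\zeta$, and they have the same lifetime. The two sides of $(b)$ use the same clock. In
$(c)$, if $t<I_\infty$, the clock of $w_{\sigma_t+\cdot}$ is $s\mapsto I_{\sigma_t+s}-t$. Otherwise both
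sides vanish identically.
\end{proof}

\section{Time changes and the Lamperti representation}\label{changes}

\subsection{Shifting the index.}

\begin{proposition}\label{shift}
Let $\{X,\p_x\}$ be a mssMp with index $\alpha\in\R^d$. Let $\beta\in\R^d$, $v(x)=|x|^\beta$ and $Y=L_vX$.
Then $\{Y,\p_x\}$ is a mssMp with index $\alpha+\beta$.
\end{proposition}
\begin{proof}
Throughout, $I$ and $\sigma$ are the clock of $X$ and its inverse.\\

\noindent{\it Scaling.} Since $v(c\circ\cdot)=c^\beta v$, parts $(b)$ and $(a)$ of Lemma \ref{paths} give
\begin{equation}\label{line}
L_v(c\circ L_{c^\alpha}X)=c\circ L_{c^\beta v}L_{c^\alpha}X=c\circ L_{c^{\alpha+\beta}}Y.
\end{equation}
Applying $L_v$ to both sides of (\ref{scaling2}) therefore yields (\ref{scaling2}) for $Y$, with index
$\alpha+\beta$.\\

\noindent{\it Strong Markov property.} Each $\sigma_t$ is a stopping time, as
$\{\sigma_t<s\}=\{I_s>t\}\cup\{\zeta<s\}$. So $Y$ is adapted to the completed filtration
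$\mathcal{G}_t=\mathcal{F}_{\sigma_t}$. Let $T$ be a $(\mathcal{G}_{t+})$-stopping time, and put
$\sigma_T=\infty$ on $\{T=\infty\}$. For $B\in\mathcal{G}_{T+}$,
\[B\cap\{\sigma_T<s\}=\bigcup_{q\in\mathbb{Q}_+}\big(B\cap\{T<q\}\big)\cap\{\sigma_q<s\}\in\mathcal{F}_s.\]
Hence $\sigma_T$ is an $(\mathcal{F}_t)$-stopping time and $\mathcal{G}_{T+}\subset\mathcal{F}_{\sigma_T}$.
Taking $T$ constant shows that $(\mathcal{G}_t)$ is right continuous. By Lemma \ref{paths}$(c)$ and
property $(i)$ of $X$,
\[\e_x(F(Y_{T+\cdot})\,|\,\mathcal{F}_{\sigma_T})=\e_{X_{\sigma_T}}(F(L_vX))=\e_{Y_T}(F(Y)),\]
and conditioning on $\mathcal{G}_T$ gives $(i)$ for $Y$.\\

\noindent{\it Regularity.} We claim that
\begin{equation}\label{escape}
\lim_{t\to\infty}X_t=0\quad\text{a.s.~on }\{I_\infty<\infty\}.
\end{equation}
Put $u(x)=\e_x(e^{-I_\infty})$. As $I_\infty$ is the lifetime of $Y$, the scaling of $Y$ gives
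\[u(x)=\e_{\sign(x)}\big(\exp(-|x|^{\alpha+\beta}I_\infty)\big),\qquad x\in E.\]
So $u$ is continuous on $E$, and $u<1$ there because $I_\infty>0$. By the Markov property of $X$,
\[\e_x(e^{-I_\infty}\,|\,\mathcal{F}_t)=e^{-I_t}u(X_t).\]
This bounded martingale is right continuous, so it converges a.s.~to $e^{-I_\infty}$. Thus $u(X_t)\to1$
a.s.~on $\{I_\infty<\infty\}$. Since $\max_Ku<1$ for every compact $K\subset E$, (\ref{escape}) follows.

Now $\sigma$ is continuous, and it is infinite at a finite time only if $I_\infty<\infty$. In that case $X$
is continuous at $\infty$, by (\ref{escape}). So $Y_t=X_{\sigma_t}$ inherits $(ii)$ from $X$. Finally, let
$(\mathcal{G}_t)$-stopping times $T_n$ increase to $T$. The $\sigma_{T_n}$ are increasing
$(\mathcal{F}_t)$-stopping times, with limit $\sigma_T$ on $\{T<\infty\}$. On this event
$X_{\sigma_{T_n}}\to X_{\sigma_T}$ a.s., by $(iii)$ where $\sigma_T<\infty$ and by (\ref{escape}) where
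$\sigma_T=\infty$. This is $(iii)$ for $Y$.
\end{proof}

\subsection{Markov additive processes.}

Let $\delta$ be the point at infinity of $S\times\R^d$. The formulas
\[\varphi(y,z)=(y_1e^{z_1},\dots,y_de^{z_d}),\qquad\varphi(\delta)=0,\]
define a homeomorphism from $(S\times\R^d)\cup\{\delta\}$ onto $E_0$. The next definition is that of
\cite{cl}.

\begin{definition}
A Hunt process $\{(J,\xi),P_{y,z}\}$ on $S\times\R^d$, absorbed at $\delta$, with lifetime $\zeta_*$ and
filtration $(\mathcal{G}_t)$, is a Markov additive process (MAP) if
\begin{equation}\label{map}
E_{y,z}(f(J_{t+s},\xi_{t+s}-\xi_t),\,t+s<\zeta_*\,|\,\mathcal{G}_t)
=E_{J_t,0}(f(J_s,\xi_s),\,s<\zeta_*)\ind_{\{t<\zeta_*\}}
\end{equation}
for all $(y,z)\in S\times\R^d$, all $s,t\ge0$ and all measurable $f\ge0$.
\end{definition}

\begin{lemma}\label{zero}
$\{(J,\xi),P_{y,z}\}$ is a MAP if and only if $\{\varphi(J,\xi),P_{\varphi^{-1}(x)}\}$ is a mssMp with
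index $0$.
\end{lemma}
\begin{proof}
Homeomorphisms preserve the Hunt property. By the Markov property at time $t$, condition (\ref{map}) is
equivalent to its case $t=0$, which says that the transition function commutes with translations of $\xi$.
Since $\varphi$ turns translation by $z$ into dilation by $c=(e^{z_1},\dots,e^{z_d})$, and the transition
function determines the law, this is (\ref{scaling}) with $\alpha=0$.
\end{proof}

\subsection{The representation.}

The following is Theorem 2 of \cite{cl}, where it is stated for $d\ge2$ and $\alpha\in[0,\infty)^d$.

\begin{theorem}\label{main}
Let $\alpha\in\R^d$.
\begin{itemize}
\item[$1.$] Given a MAP $\{(J,\xi),P_{y,z}\}$ on $S\times\R^d$ with lifetime $\zeta_*$, put
$\zeta=\int_0^{\zeta_*}e^{\langle\alpha,\xi_s\rangle}ds$ and, for $t<\zeta$,
\[\tau_t=\inf\Big\{s:\int_0^se^{\langle\alpha,\xi_r\rangle}dr>t\Big\},\qquad
X_t=\varphi(J_{\tau_t},\xi_{\tau_t}).\]
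Put $X_t=0$ for $t\ge\zeta$, and $\p_x=P_{\varphi^{-1}(x)}$ for $x\in E_0$. Then $\{X,\p_x\}$ is a mssMp on
$E$ with index $\alpha$ and lifetime $\zeta$.
\item[$2.$] Given a mssMp $\{X,\p_x\}$ on $E$ with index $\alpha$ and lifetime $\zeta$, put
$\zeta_*=\int_0^\zeta|X_s|^{-\alpha}ds$ and, for $t<\zeta_*$,
\[A_t=\inf\Big\{s:\int_0^s|X_r|^{-\alpha}dr>t\Big\},\qquad (J_t,\xi_t)=\varphi^{-1}(X_{A_t}).\]
Put $(J_t,\xi_t)=\delta$ for $t\ge\zeta_*$, $P_{y,z}=\p_{\varphi(y,z)}$ and $P_\delta=\p_0$. Then
$\{(J,\xi),P_{y,z}\}$ is a MAP on $S\times\R^d$ with lifetime $\zeta_*$.
\end{itemize}
The two constructions are inverse to each other.
\end{theorem}
\begin{proof}
Let $v(x)=|x|^\alpha$, so that $v(\varphi(y,z))=e^{\langle\alpha,z\rangle}$. The constructions are
\[X=L_v\,\varphi(J,\xi)\qquad\text{and}\qquad\varphi(J,\xi)=L_{1/v}X,\]
and they have the stated lifetimes. By Proposition \ref{shift}, $L_v$ takes index $0$ to index $\alpha$, and
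$L_{1/v}$ takes index $\alpha$ to index $0$. By Lemma \ref{zero}, index $0$ means that $(J,\xi)$ is a MAP.
By Lemma \ref{paths}$(a)$, $L_v$ and $L_{1/v}$ are mutually inverse.
\end{proof}

\begin{remark}
In \cite{cl}, absorbing orthants are removed from $E$ by convention. We did not need to do so. The
bijection $L_v$ fixes constant paths, so $x$ is absorbing for $X$ exactly when $\varphi^{-1}(x)$ is
absorbing for $(J,\xi)$. The theorem therefore also holds when this convention is imposed on both sides.
\end{remark}

\begin{remark}\label{example}
Without scaling, $L_v$ need not preserve the Hunt property. Let $v(x)=|x|^\beta$ with $\beta\neq0$, and
choose distinct points $a_n,b_n\in E$ such that $a_n\to a\in E$ and $v(b_n)=2^{-n}$. Let $X$ jump along
$a_1,b_1,a_2,b_2,\dots$, with exponential holding times of mean $2^{-n}$ at $a_n$ and of mean $1$ at $b_n$,
all other states being absorbing. This chain does not explode, so it is a Hunt process. However
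$\e_{a_1}(I_\infty)=\sum_n2^{-n}(v(a_n)+1)<\infty$. Thus $L_vX$ has a finite lifetime, at which both $a$ and
$0$ are limit points from the left. So the last step in the proof of Proposition \ref{shift} cannot be
replaced by a general theorem on time changes.
\end{remark}

\end{document}
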